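\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rs}{R_{\rm sum}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newenvironment{pf}{\par{\it Proof:} }{\hfill$\Box$\par}

\begin{document}
\title{The multiple-access cutoff rate\\ is uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the cutoff rate region of sequential decoding on a two-user discrete memoryless multiple-access channel. Ar{\i}kan expressed this region as a union over all block lengths, and its single-letter characterization was left open. We show that there is no computable characterization: no algorithm approximates the sum cutoff rate to within any additive constant. This holds for every fixed moment $\rho>0$ of the decoding effort, both for deterministic channels and for channels with positive transition probabilities. We construct a channel in which the number of delivered symbols fluctuates with the pair of inputs. The users can cancel the fluctuation by repeating data in different channel uses according to a common system of permutations. The main step shows that this is essentially the only way to cancel it. A theorem of Bowen, Chapman, Lubotzky and Vidick on local tests of permutations then completes a reduction from the halting problem.
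\end{abstract}

\section{Introduction}

Consider two transmitters which share a discrete memoryless channel $W(y\,|\,x,x')$, and a receiver which examines hypotheses about their messages one after another, as a sequential decoder does. The number of examined hypotheses is random. We would like to know the rates at which its $\rho$-th moment, per decoded symbol, stays bounded.

With one transmitter the answer is classical. The threshold, called the cutoff rate, is $\max_Q E_0(\rho,Q)/\rho$, where $E_0$ is the Gallager function \cite{JB67}, \cite{Arikan96}. It suffices to optimize over one input letter, because the maximum of $E_0$ is additive over parallel channels \cite{Gallager65}.

With two transmitters the problem was studied by Ar{\i}kan. He gave an achievable region for the average effort in \cite{Arikan88}, and the matching converse in \cite{Arikan96} by means of his guessing inequality. The region is described by three Gallager functions, the same ones which appear in the random coding bounds of \cite{SW73}, \cite{Gallager85}. They have to be optimized over independent input distributions on blocks of every length. A single-letter characterization was left open in \cite{Arikan96}, and to our knowledge none has been found since. One might expect it to exist, since the capacity region of the same channel has one \cite{Ahlswede71}, \cite{Liao72}.

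In this work we settle the question in the negative. Given a Turing machine, we construct a deterministic channel whose sum cutoff rate is large if the machine halts, and smaller by any prescribed amount if it does not. Consequently no computable block length and no computable family of outer bounds gives the region, even approximately.

The reason is that the cutoff rate, unlike the capacity, is sensitive to rare events. In our channel the number of delivered symbols depends on the two inputs through a sum of pseudo-random signs. An exponentially rare excursion of this sum is enough to lower the cutoff rate. Neither user can prevent it alone at a reasonable cost. Together they can, by arranging that every sign which enters the sum with a plus in one channel use enters it with a minus in another. Such an arrangement is a system of permutations of the block, and the input alphabet imposes a local test on it. It is undecidable whether a local test can be passed by a finite system of permutations, or fails on a fixed fraction of the points of every such system \cite{BCLV}, \cite{BCV}.

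The difficult part is the converse, which has to extract the permutations from arbitrary input distributions on a block of arbitrary length. We do this by optimizing an exponential sum over all partitions of the input pairs into rectangles. The use of conditioning to limit correlations goes back to the wringing method \cite{Dueck81}, \cite{Ahlswede82} and to the pinning lemma \cite{Montanari08}, \cite{RT12}. Our sign matrices are a variant of the random two-source extractors of \cite{CG88}. A gain from a common pairing of coordinates is familiar from Feige's example in parallel repetition \cite{Feige91}.

Several other hardness results are known. Computing the multiple-access capacity region is NP-hard \cite{Leditzky20}, and solvability of network coding problems is undecidable \cite{Li23}. Uncomputability has recently been shown for the capacities of relay, interference and Gaussian networks (see \cite{Gaussian26} and its account of the work of Peng), and for the quantum capacity \cite{Quantum26}, where \cite{BCLV}, \cite{BCV} are also invoked. These results concern capacities. Here the capacity is computable, and the obstruction appears only for $\rho>0$.

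In Section~\ref{Region} we define the region and state the main theorem. In Section~\ref{Channel} we construct the channel, and in Section~\ref{Cancel} we give the input distribution for a halting machine. Section~\ref{Matching} shows that cancellation implies a matching of coordinates, and Section~\ref{Converse} derives the converse from it. In Section~\ref{Compare} the result is compared to the single-user case. Section~\ref{Conc} concludes. Two technical proofs are given in the Appendix.

\section{Cutoff rate region}\label{Region}

All alphabets are finite and all logarithms are natural. Let $Q$ and $Q'$ be distributions on input words of length $n$. For $\rho>0$ define
\begin{align*}
E_{12}&\triangleq-\log\sum_{\by}\Big[\sum_{\bx,\bx'}Q(\bx)Q'(\bx')\,W^n(\by\,|\,\bx,\bx')^{\frac1{1+\rho}}\Big]^{1+\rho},\\
E_{1}&\triangleq-\log\sum_{\bx'}Q'(\bx')\sum_{\by}\Big[\sum_{\bx}Q(\bx)\,W^n(\by\,|\,\bx,\bx')^{\frac1{1+\rho}}\Big]^{1+\rho},
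\end{align*}
and define $E_2$ by exchanging the users in $E_1$. Ar{\i}kan's region ${\cal R}(\rho,W)$ is the closure of the set of nonnegative pairs $(R_1,R_2)$ such that
\begin{equation}\label{eqRegion}
R_1\le\frac{E_1}{n\rho},\qquad R_2\le\frac{E_2}{n\rho},\qquad R_1+R_2\le\frac{E_{12}}{n\rho}
\end{equation}
for some $n$, $Q$ and $Q'$. The sum cutoff rate $\Rs(\rho,W)$ is the maximum of $R_1+R_2$ in this region. We work with the definition (\ref{eqRegion}) only, and use \cite{Arikan88}, \cite{Arikan96} just for its operational meaning.

For a deterministic channel, $E_{12}/\rho$ is the R\'enyi entropy of the output word:
\begin{equation}\label{eqRenyi}
\frac{E_{12}}{\rho}\;=\;H_{1+\rho}(\bY)\;\triangleq\;-\frac1\rho\log\sum_{\by}P(\by)^{1+\rho}.
\end{equation}

\begin{thm}[Reduction from halting]\label{thmMain}
There is an algorithm which, given a Turing machine ${\cal M}$ and an integer $\gamma\ge1$, produces a deterministic two-user channel $W$ and a computable number $R$ such that:

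(1) if ${\cal M}$ halts, then $(R,R)\in{\cal R}(\rho,W)$ for all $\rho>0$;

(2) if ${\cal M}$ does not halt, then $\Rs(\rho,W)\le 2R-\gamma$ for all $\rho\ge1/\gamma$.
\end{thm}

The proof occupies Sections~\ref{Channel}--\ref{Converse}.

\begin{cor}[No computable characterization]\label{corMain}
Fix $\rho>0$ and $\Delta>0$. No algorithm, given a deterministic channel $W$, lists upper bounds on $\Rs(\rho,W)$ whose infimum is at most $\Rs(\rho,W)+\Delta$. In particular, no algorithm approximates $\Rs(\rho,W)$ to within a fixed additive constant.
\end{cor}

\begin{pf}
Take $\gamma>\max\{\Delta,1/\rho\}$. Run ${\cal M}$ in parallel with the supposed algorithm, applied to the channel of Theorem~\ref{thmMain}. Exactly one of two things happens: ${\cal M}$ halts, or a bound smaller than $2R$ is listed. This decides the halting problem. An approximation within $\Delta/2$, increased by $\Delta/2$, would be a list of the required kind.
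\end{pf}

A single-letter formula, in the usual sense, is a maximum of a computable continuous function over distributions on an alphabet of computable size, subject to closed constraints such as Markov conditions. By compactness such a maximum can be approached from above by an algorithm. Therefore Corollary~\ref{corMain} excludes all these formulas. For rational $\rho$, say $\rho=1$, it also excludes any computable bound on the length $n$ needed in (\ref{eqRegion}) to come within $\Delta$ of $\Rs$.

\section{From a permutation test to a channel}\label{Channel}

\subsection{Permutation tests}

Let ${\cal S}$ be a finite set of generators of a free group. A {\em test} consists of a finite subset $K$ of this group and a family ${\cal D}$ of subsets of $K$. Permutations $\sigma_u$, $u\in{\cal S}$, of the set $[n]=\{1,\ldots,n\}$ define a left action $w\mapsto\sigma_w$ of the free group. A point $i$ {\em passes} the test if
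\[
\{w\in K:\ \sigma_w(i)=i\}\in{\cal D}.
\]

\begin{thm}[Bowen, Chapman, Lubotzky, Vidick \cite{BCLV}, \cite{BCV}]\label{thmBCLV}
There is an algorithm which, given a Turing machine ${\cal M}$, produces a test $({\cal S},K,{\cal D})$ and a rational $\delta\in(0,1)$ such that:

(1) if ${\cal M}$ halts, then in some finite action all the points pass;

(2) if ${\cal M}$ does not halt, then in every action on $[n]$, for every $n$, at least $\delta n$ points fail.
\end{thm}

This is the main theorem of \cite{BCV} combined with the reduction from tailored games to subgroup tests in \cite{BCLV}. The number $\delta$ comes from the computable loss in that reduction. A test in \cite{BCLV} draws one of finitely many challenges at random. We take the conjunction of the challenges of positive probability, which preserves both (1) and (2).

We may assume that $d\triangleq|{\cal S}|\ge2$ and that $K$ is nonempty. Let $B$ be a ball of radius $m\ge1$ about the identity $1$ in the free group, such that $K\subseteq B$. Put $b\triangleq|B|$.

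\subsection{Labels and their views}

Let $T\ge2$ and $\ell\ge4d$ be integers, to be chosen in Section~\ref{Converse}. A {\em name} is a string in $[T]^\ell$. Denote
\[
\Lambda\triangleq\log T,\qquad q\triangleq T^\ell,\qquad L\triangleq\log q=\ell\Lambda .
\]
A {\em label} $x$ assigns a name $x(w)$ to each $w\in B\cup B{\cal S}$. We call $x(1)$ the {\em root} of the label. For each $u\in{\cal S}$ a label has two {\em views},
\[
x^{u,+}\triangleq\big(x(wu)\big)_{w\in B},\qquad x^{u,-}\triangleq\big(x(w)\big)_{w\in B},
\]
which lie in a set ${\cal U}$ of size $q^b$. Since $B$ contains $1$ and $u^{-1}$, each view determines the root.

The views of the two users will be compared by sign matrices $g_u:{\cal U}\times{\cal U}\to\{-1,1\}$. We need these matrices to be uncorrelated with each other and with rearrangements of themselves, except where an entry is multiplied by itself. Call a nonnegative measure on ${\cal U}$ {\em light} if its total mass is at most $1$ and each of its atoms is at most $q^{-1/2}$.

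\begin{lemma}[Sign matrices]\label{lemSigns}
For all $q$ above a threshold computable from $d$ and $b$, a finite search finds matrices $g_u$, $u\in{\cal S}$, with the following property. Let $u,v\in{\cal S}$, let $c,c':{\cal U}\to{\cal U}$ be any maps, and put
\[
M(a,a')\triangleq g_u(a,a')\,g_v\big(c(a),c'(a')\big)-{\bf 1}\{u=v,\ c(a)=a,\ c'(a')=a'\}.
\]
Then for all light measures $\pi,\pi'$ and all real functions $f,f'$
\begin{equation}\label{eqSigns}
\Big|\sum_{a,a'}\pi(a)\pi'(a')f(a)f'(a')M(a,a')\Big|\;\le\;L^{-2}\,\|f\|_{L^2(\pi)}\,\|f'\|_{L^2(\pi')}.
\end{equation}
\end{lemma}

The proof is in the Appendix. Taking $v\ne u$ and constant $c,c',f,f'$ we obtain in particular
\begin{equation}\label{eqUnbiased}
\Big|\sum_{a,a'}\pi(a)\pi'(a')g_u(a,a')\Big|\le L^{-2}.
\end{equation}

\subsection{The channel}

Both users have the input alphabet
\begin{equation}\label{eqAlphabet}
{\cal X}\triangleq\big\{\text{labels }x:\ \{w\in K:\ x(w)=x(1)\}\in{\cal D}\big\}.
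\end{equation}
For a pair of inputs define the integer
\begin{equation}\label{eqTau}
\tau(x,x')\triangleq\sum_{u\in{\cal S}}\Big[g_u\big(x^{u,+},x'^{\,u,+}\big)-g_u\big(x^{u,-},x'^{\,u,-}\big)\Big]\;\in\;[-2d,2d].
\end{equation}
Let $h\triangleq\ell-2d$. {\em The channel outputs the number $\tau(x,x')$ and the first $h-\tau(x,x')$ symbols of each of the two roots.} For words we write $\tau(\bx,\bx')\triangleq\sum_i\tau(x_i,x'_i)$. The rate in Theorem~\ref{thmMain} is
\[
R\triangleq h\Lambda-1 .
\]

\section{Cancellation by a common action}\label{Cancel}

Here we show that an action which passes the test removes the fluctuation of $\tau$ completely.

\begin{lemma}[Achievability]\label{lemDirect}
Suppose that $q\ge4|K|$ and that all the points of some action on $[n]$ pass the test. Then ${\cal X}$ is nonempty and $(R,R)\in{\cal R}(\rho,W)$ for all $\rho>0$.
\end{lemma}

\begin{pf}
Consider the assignments of names $\nu:[n]\to[T]^\ell$ such that $\nu(\sigma_w(i))\ne\nu(i)$ whenever $w\in K$ and $\sigma_w(i)\ne i$. Each point has to differ from at most $2|K|$ others, so there are at least $(q-2|K|)^n\ge(q/2)^n$ such assignments. Each user draws one of them uniformly, independently of the other user, and sends the labels
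\[
x_i(w)=\nu\big(\sigma_w(i)\big),\qquad i\in[n].
\]
These labels belong to ${\cal X}$, because $i$ passes the test. They satisfy $x_i^{u,+}=x_{\sigma_u(i)}^{u,-}$, with the same permutation for both users. Hence the terms of (\ref{eqTau}) cancel in the sum over $i$, and $\tau(\bx,\bx')=0$ always.

It follows that each possible output word specifies exactly $nh$ symbols of the assignment of each user. Given symbols in $nh$ given positions have probability at most $2^nT^{-nh}\le e^{-nR}$. Therefore
\[
P(\by\,|\,\bx')\le e^{-nR},\qquad P(\by\,|\,\bx)\le e^{-nR},\qquad P(\by)\le e^{-2nR}.
\]
This gives $E_1,E_2\ge n\rho R$ and $E_{12}\ge2n\rho R$.
\end{pf}

\section{Matching of the views}\label{Matching}

We now go in the opposite direction. A {\em slot} is a triple $s=(i,u,\pm)$. We denote its sign by $\varepsilon_s$ and its generator by $u(s)$. There are $N=2dn$ slots. For a random word $\bX$ of labels let $X_s\triangleq X_i^{u,\pm}$, so that
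\[
\tau(\bX,\bX')=\sum_s\varepsilon_s\,g_{u(s)}(X_s,X'_s).
\]
The {\em deficiency} of $\bX$ is
\[
D(\bX)\triangleq nL-H\big(X_1(1),\ldots,X_n(1)\big)\ \ge\ 0 .
\]

Fix $\beta\triangleq10^{-4}$ and a rational $\kappa\in(0,1)$. Throughout this section $\bX\sim Q$ and $\bX'\sim Q'$ are independent and satisfy
\begin{equation}\label{eqAssume}
D(\bX)\le\kappa nL,\qquad D(\bX')\le\kappa nL,\qquad\log\E\,e^{\tau(\bX,\bX')}\le\kappa n .
\end{equation}
The symbol $o(1)$ stands for an explicit function of $d,b,\kappa,q$ which tends to zero as $q\to\infty$. It never depends on $n$, $Q$ or $Q'$. Likewise, ``$q$ large'' refers to a threshold computable from $d,b,\kappa$.

Call a value of a random variable {\em heavy} if its probability exceeds $q^{-1/2}$, and {\em light} otherwise. There are at most $q^{1/2}$ heavy values. If the root $X_i(1)$ is heavy with probability $\theta_i$, then $H(X_i(1))\le\log2+L-\theta_iL/2$. By subadditivity of the entropy, for any random word,
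\begin{equation}\label{eqHeavy}
\theta_i\le\frac2L\Big[L-H(X_i(1))+\log2\Big],\qquad\sum_i\Big[L-H(X_i(1))\Big]\le D(\bX).
\end{equation}
A view determines the root. Hence every view at position $i$ is heavy with probability at most $\theta_i$.

\subsection{Optimal partition into rectangles}

For a nonempty subset $A$ of the support of $Q$, let $D(A)$ and $H_A$ denote the deficiency and the entropy conditioned on $\bX\in A$. Let $r(A)$ be the number of distinct functions among the $N$ maps $\bx\mapsto x_s$ restricted to $A$. Define a penalty
\begin{equation}\label{eqPenalty}
\psi(A)\triangleq\frac{\beta}{bL}\,D(A)+\frac{\kappa}{bL}\sum_sH_A(X_s)+\kappa\,r(A),
\end{equation}
and similarly $\psi(A')$ for the second user. For a rectangle put
\[
\Phi(A,A')\triangleq\E[\tau\,|\,A\times A']-\psi(A)-\psi(A').
\]
Among all partitions of the product of the two supports into rectangles, choose one which maximizes
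\begin{equation}\label{eqPartition}
\Xi\triangleq\sum_{A\times A'}Q(A)\,Q'(A')\,e^{\Phi(A,A')}.
\end{equation}

\begin{lemma}[Optimal rectangle]\label{lemRect}
For $q$ large, the optimal partition contains a rectangle $A\times A'$ with the following properties. All probabilities are conditioned on this rectangle.

(1) $D(A)+D(A')\le28\,db\,\kappa\,nL/\beta$.

(2) For every slot $s$ we have $\sum_tI(X_s;X_t)\le\beta bL/\kappa$.

(3) For all slots $s,t$, either $X_s=X_t$ everywhere on $A$, or $\Pr\{X_s=X_t\}\le\beta/(\kappa bL)$.

(4) If $|\varphi(X_s,X'_s)|\le4$ and $\varphi$ has zero conditional mean given either of its arguments, then $|\E[\varphi(X_s,X'_s)\,\tau]|\le0.11$.

Properties (2) and (3) hold also for the second user.
\end{lemma}

\begin{pf}
Before any conditioning, (\ref{eqAssume}) and (\ref{eqHeavy}) give $\sum_i\theta_i\le3\kappa n$ for each user. Together with (\ref{eqUnbiased}) this gives $|\E\tau|\le(6\kappa+L^{-2})N\le7\kappa N$. The penalty of each full support is at most $3\kappa N$. Consequently
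\[
e^{-13\kappa N}\;\overset{(a)}{\le}\;\Xi\;\overset{(b)}{\le}\;\E\,e^{\tau}\cdot\max_{A\times A'}e^{-\psi(A)-\psi(A')},
\]
where ($a$) is the comparison with the partition into one rectangle, and ($b$) is Jensen's inequality inside each rectangle. By (\ref{eqAssume}), some rectangle has $\psi(A)+\psi(A')\le14\kappa N$. This gives (1). From now on we condition on that rectangle.

Split it further according to the values of functions $Z=Z(\bX)$ and $Z'=Z'(\bX')$. Let $\Gamma$ be the value of $\Phi$ on the resulting random piece, minus $\Phi(A,A')$. Optimality of the partition gives
\begin{equation}\label{eqLocal}
\E\,e^{\Gamma}\le1,\qquad\text{and hence}\qquad\E\,\Gamma\le0 .
\end{equation}
On average the splitting does not change the conditional mean of $\tau$. It increases $D(A)$ by at most $H(Z)$ and decreases $H_A(X_t)$ by exactly $I(Z;X_t)$. It never increases $r$. So the contribution of the first user to $\E\,\Gamma$ is at least
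\begin{equation}\label{eqContribution}
-\frac{\beta}{bL}H(Z)+\frac{\kappa}{bL}\sum_tI(Z;X_t)+\kappa\,\E[\text{decrease of }r],
\end{equation}
and likewise for the second user.

Let $Z'$ be constant. The choice $Z=X_s$, for which $H(Z)\le bL$, gives (2). Next take $Z={\bf 1}\{X_s=X_t\}$. If the two maps differ on $A$, then $r$ decreases by at least $1$ on the piece $Z=1$. Since $H(Z)<1$, this gives (3).

Finally take $Z=X_s$ and $Z'=X'_s$. Then $\E\,\Gamma\ge-2\beta$ by (\ref{eqContribution}), and $\E[e^\Gamma-1-\Gamma]\le2\beta$ by (\ref{eqLocal}). The inequality $e^z-1-z\ge\frac13\min\{z^2,|z|\}$ now yields
\[
\E|\Gamma|\le\sqrt{6\beta}+6\beta<0.026 .
\]
Observe that $\Gamma$ equals $\E[\tau\,|\,X_s,X'_s]$ plus a function of $X_s$ plus a function of $X'_s$. The last two terms are orthogonal to $\varphi$. Therefore $|\E[\varphi\,\tau]|=|\E[\varphi\,\Gamma]|\le0.11$.
\end{pf}

\subsection{Balanced classes}

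We remain in the rectangle of Lemma~\ref{lemRect}, where the two words are still independent. Heavy and light values now refer to the conditional distributions. Say that two slots are {\em equivalent} if they have the same generator, their views coincide everywhere on $A$, and their views coincide everywhere on $A'$. Call a slot {\em good} if its view is light with probability at least $1/2$ for each user. Every slot equivalent to a good slot is good.

The next lemma bounds the probability of coincidence of two views by their mutual information.

\begin{lemma}[Coincidence and information]\label{lemCoin}
Let $V,\widetilde V$ be random elements of ${\cal U}$, and let $L\ge20$. Put
\[
p\triangleq\Pr\{V=\widetilde V,\ V\text{ is light}\},\qquad p^0\triangleq\sum_{a\text{ light for }V}\Pr\{V=a\}\Pr\{\widetilde V=a\}.
\]
Then $(p-p^0)^2\le\big(5p/L+2q^{-1/4}\big)\,I(V;\widetilde V)$.
\end{lemma}

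The proof is in the Appendix.

\begin{lemma}[Balance]\label{lemBalance}
For $q$ large, the equivalence class of every good slot contains equally many slots of each sign.
\end{lemma}

\begin{pf}
Fix a good slot $s$ with generator $u$. Let $\pi$ and $\pi'$ be the distributions of $X_s$ and $X'_s$. Consider the function
\[
g_u(a,a')\,{\bf 1}\{a\text{ and }a'\text{ are light}\}.
\]
Subtract from it its conditional means given $a$ and given $a'$, and add its mean. The result $\varphi$ satisfies the conditions of Lemma~\ref{lemRect}(4). We evaluate $\E[\varphi\,\tau]$ term by term.

Fix a slot $t$ with generator $v$. Write $I_t\triangleq I(X_s;X_t)$ and
\[
J_a(c)\triangleq\Pr\{X_t=c\,|\,X_s=a\}-\Pr\{X_t=c\},\qquad\alpha_t\triangleq\sum_{a\text{ light}}\pi(a)J_a(a),
\]
with primed versions for the second user. The centering which defines $\varphi$ is an orthogonal projection in $L^2(\pi\times\pi')$, so it can be moved to the other factor. Using independence of the users,
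\begin{align}
\E\big[\varphi\,g_v(X_t,X'_t)\big]
&=\sum_{a,a'\text{ light}}\pi(a)\pi'(a')\sum_{c,c'}J_a(c)J'_{a'}(c')\,g_u(a,a')\,g_v(c,c')\nonumber\\
&={\bf 1}\{u=v\}\,\alpha_t\alpha'_t+e_t.\label{eqTerm}
\end{align}
Here $e_t$ is the same double sum with $g_u(a,a')g_v(c,c')$ replaced by
\[
g_u(a,a')g_v(c,c')-{\bf 1}\{u=v,\ c=a,\ c'=a'\}.
\]

To bound $e_t$, draw for each $a$ a value $c(a)$ with probabilities $|J_a(c)|/\|J_a\|_1$, and put $f(a)=\|J_a\|_1\,{\rm sign}\,J_a(c(a))$. If $J_a=0$, take $f(a)=0$ and any $c(a)$. Do the same independently for the second user. Then $e_t$ is the expectation of the bilinear form in (\ref{eqSigns}), for the restrictions of $\pi,\pi'$ to their light values. By Pinsker's inequality, $\sum_a\pi(a)\|J_a\|_1^2\le2I_t$. Hence
\begin{equation}\label{eqErrors}
\sum_t|e_t|\;\overset{(a)}{\le}\;L^{-2}\sum_t(I_t+I'_t)\;\overset{(b)}{\le}\;\frac{2\beta b}{\kappa L}\;=\;o(1),
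\end{equation}
where ($a$) holds by Lemma~\ref{lemSigns} and ($b$) by Lemma~\ref{lemRect}(2).

It remains to examine the main terms in (\ref{eqTerm}). The number $\alpha_t$ is the difference $p-p^0$ of Lemma~\ref{lemCoin} for the pair $(X_s,X_t)$. That lemma and Lemma~\ref{lemRect}(2) give, for $q$ large,
\[
\sum_t\alpha_t^2\le\frac{6\beta b}{\kappa}.
\]
If we sum only over the slots $t$ whose view differs from $X_s$ somewhere on $A$, then Lemma~\ref{lemRect}(3) bounds $p$, and
\[
\sum_{t:\ X_t\not\equiv X_s}\alpha_t^2\;\le\;\Big(\frac{5\beta}{\kappa bL^2}+2q^{-1/4}\Big)\frac{\beta bL}{\kappa}\;=\;o(1).
\]
The same bounds hold for $\alpha'_t$. A slot with generator $u$ which is not equivalent to $s$ differs from $s$ on $A$ or on $A'$. By the Cauchy--Schwarz inequality, the sum of $|\alpha_t\alpha'_t|$ over all such slots is $o(1)$.

For $t$ equivalent to $s$ we have $\alpha_t=\alpha_s$ and $\alpha'_t=\alpha'_s$. Since $s$ is good,
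\[
\alpha_s=\sum_{a\text{ light}}\pi(a)\big(1-\pi(a)\big)\ge\tfrac12\big(1-q^{-1/2}\big),
\]
and likewise for $\alpha'_s$. Summing (\ref{eqTerm}) with the signs $\varepsilon_t$, and using (\ref{eqErrors}) and Lemma~\ref{lemRect}(4), we obtain
\[
\Big(\tfrac14-o(1)\Big)\,\Big|\sum_{t\text{ equivalent to }s}\varepsilon_t\Big|\;\le\;0.11+o(1).
\]
The sum of signs is an integer, so it is zero for $q$ large.
\end{pf}

Lemmas~\ref{lemRect} and~\ref{lemBalance} produce the permutations.

\begin{thm}[Matching]\label{thmMatch}
Let $\eta\in(0,1)$ be rational, let $\kappa=\beta\eta/(140\,d^2b)$, and let $q$ be large. If (\ref{eqAssume}) holds, then there are a nonempty subset $A$ of the support of $Q$, with $D(A)\le\eta nL$, and permutations $\sigma_u$ of $[n]$, such that for all but at most $\eta n$ pairs $(i,u)$
\begin{equation}\label{eqMatch}
x_i(wu)=x_{\sigma_u(i)}(w)\qquad\text{for all }w\in B\text{ and all }\bx\in A .
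\end{equation}
\end{thm}

\begin{pf}
The bound on $D(A)$ follows from Lemma~\ref{lemRect}(1). In each good equivalence class, match the slots $(i,u,+)$ bijectively with the slots $(j,u,-)$, and put $\sigma_u(i)=j$. Extend each $\sigma_u$ arbitrarily to a permutation. Then (\ref{eqMatch}) holds whenever the slot $(i,u,+)$ is good.

If a slot at position $i$ is not good, then $\theta_i>1/2$ for one of the users. By (\ref{eqHeavy}), the entropy of that user's root at $i$ falls short of $L$ by at least $L/4-\log2\ge L/5$. Hence there are at most $5[D(A)+D(A')]/L\le\eta n/d$ such positions, and at most $\eta n$ exceptional pairs.
\end{pf}

\section{Converse}\label{Converse}

We first fix the parameters. Given the test, $\delta$ and $\gamma$, put
\[
\eta\triangleq\frac{\delta}{|K|(m+5)},\qquad\kappa\triangleq\frac{\beta\eta}{140\,d^2b}.
\]
Choose $T$ such that
\begin{equation}\label{eqLambda}
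\Lambda\ge\frac{(\gamma+2)(8d+2)}{\kappa}.
\end{equation}
Then choose $\ell\ge4d$ so large that $q$ exceeds the thresholds in Lemma~\ref{lemSigns} and Theorem~\ref{thmMatch}, and
\begin{equation}\label{eqEll}
q\ge4|K|,\qquad\eta L\ge\log2,\qquad\kappa L\ge4d\Lambda+4d+\gamma+2 .
\end{equation}
All these choices are computable. Note that (\ref{eqEll}) implies $2R\ge\gamma$.

\begin{lemma}[A high cutoff rate forces cancellation]\label{lemForce}
Let $\rho\ge1/\gamma$ and $n\ge2/\kappa$. If independent input words give $H_{1+\rho}(\bY)\ge n(2R-\gamma)$, then they satisfy (\ref{eqAssume}).
\end{lemma}

\begin{pf}
The assumption reads $H_{1+\rho}(\bY)\ge n(2h\Lambda-\gamma-2)$. Let ${\bf Z}$ be the sequence of the numbers $\tau(X_i,X'_i)$. It has at most $(4d+1)^n\le e^{4dn}$ values.

The output is a function of ${\bf Z}$ and of the roots of the two users. Therefore
\[
n(2L-4d\Lambda-\gamma-2)\;\le\;H_{1+\rho}(\bY)\;\le\;H(\bY)\;\le\;2nL-D(\bX)-D(\bX')+4dn .
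\]
By (\ref{eqEll}), both deficiencies are at most $\kappa nL$.

Now fix a value $\bz$ of ${\bf Z}$, and let $\bar z$ be the sum of its entries. At most $e^{2\Lambda(nh-\bar z)}$ output words contain $\bz$. By convexity,
\[
e^{-\rho n(2h\Lambda-\gamma-2)}\;\ge\;\sum_{\by}P(\by)^{1+\rho}\;\ge\;P(\bz)^{1+\rho}\,e^{-2\rho\Lambda(nh-\bar z)} .
\]
If $\bar z\ge\kappa n/2$, it follows that
\begin{align*}
\log P(\bz)&\le\frac{\rho}{1+\rho}\big[(\gamma+2)n-2\Lambda\bar z\big]\\
&\overset{(a)}{\le}-\frac{\Lambda\bar z}{\gamma+1}\;\overset{(b)}{\le}\;-\bar z-4dn,
\end{align*}
where

($a$) holds because $(\gamma+2)n\le\Lambda\bar z$ by (\ref{eqLambda}), and $\rho\ge1/\gamma$;

($b$) holds because $\Lambda/(\gamma+1)\ge1+8d/\kappa$ by (\ref{eqLambda}).

All these values $\bz$ together contribute at most $1$ to $\E\,e^\tau$. Hence $\E\,e^\tau\le e^{\kappa n/2}+1\le e^{\kappa n}$.
\end{pf}

\begin{lemma}[The matching passes the test]\label{lemPass}
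If $\bX,\bX'$ take values in ${\cal X}^n$ and satisfy (\ref{eqAssume}), then in some action on $[n]$ fewer than $\delta n$ points fail the test.
\end{lemma}

\begin{pf}
Take $A$ and the permutations from Theorem~\ref{thmMatch}, and fix $w\in K$. We remove the letters of the reduced word $w$ one at a time, from the right. A generator $u$ is removed by (\ref{eqMatch}). An inverse $u^{-1}$ is removed by the same identity for the pair $(\sigma_u^{-1}(i),u)$, which gives $x_i(v)=x_{\sigma_u^{-1}(i)}(vu)$ for $v\in B$. There are at most $m$ steps. Since the maps are permutations, each step fails for at most $\eta n$ starting points. Thus for all but at most $m\eta n$ points $i$
\begin{equation}\label{eqTransport}
x_i(w)=x_{\sigma_w(i)}(1)\qquad\text{for all }\bx\in A .
\end{equation}

Next we bound the accidental coincidences of roots. Let
\[
F_w(\bx)\triangleq\big\{i:\ \sigma_w(i)\ne i,\ \ x_{\sigma_w(i)}(1)=x_i(1)\big\}.
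\]
The edges $\{i,\sigma_w(i)\}$, $i\in F_w$, form disjoint paths and cycles of length at least $2$. So they divide $[n]$ into at most $n-|F_w|/2$ components, and the root is constant on each component. Describing first $F_w$ and then one name for each component, we obtain under the conditioning on $A$
\[
(1-\eta)nL\;\le\;n\log2+\big(n-\tfrac12\E|F_w|\big)L .
\]
By (\ref{eqEll}) this gives $\E|F_w|\le4\eta n$. Choose a word $\bx\in A$ with $\sum_{w\in K}|F_w(\bx)|\le4|K|\eta n$.

Suppose that $i$ lies in none of the sets $F_w(\bx)$ and satisfies (\ref{eqTransport}) for all $w\in K$. Then for each $w\in K$ we have $x_i(w)=x_i(1)$ if and only if $\sigma_w(i)=i$. Since $x_i\in{\cal X}$, the point $i$ passes by (\ref{eqAlphabet}). The number of the remaining points is at most $|K|(m+4)\eta n<\delta n$.
\end{pf}

{\it Proof of Theorem~\ref{thmMain}:}
The algorithm obtains the test from Theorem~\ref{thmBCLV}, chooses the parameters as above, finds the sign matrices, and outputs the channel of Section~\ref{Channel}. If ${\cal X}$ is empty, then ${\cal M}$ does not halt, by Lemma~\ref{lemDirect}. In that case the algorithm outputs a channel with a single output letter.

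Part (1) follows from Lemma~\ref{lemDirect}. For part (2), suppose that $\Rs(\rho,W)>2R-\gamma$ for some $\rho\ge1/\gamma$. By (\ref{eqRegion}) and (\ref{eqRenyi}), some independent input words give $H_{1+\rho}(\bY)\ge n(2R-\gamma)$. Repeating the block independently preserves this inequality, so we may assume $n\ge2/\kappa$. Lemmas~\ref{lemForce} and~\ref{lemPass} give an action in which fewer than $\delta n$ points fail. By Theorem~\ref{thmBCLV}, the machine halts. \hfill$\Box$

\section{Comparison to the single-user case}\label{Compare}

\subsection{What one letter gives}

Let $C_1(\rho)$ be the largest single-user cutoff rate among the channels $W(\cdot\,|\,\cdot,x')$, obtained by fixing the letter of the second user. Define $C_2(\rho)$ symmetrically. Then
\begin{equation}\label{eqFactor}
\max\{C_1(\rho),C_2(\rho)\}\;\le\;\Rs(\rho,W)\;\le\;C_1(\rho)+C_2(\rho).
\end{equation}
The lower bound is attained by keeping one input constant. For the upper bound, $E_1$ is at most the largest Gallager function obtained by fixing the word $\bx'$. This is at most $n\rho\,C_1(\rho)$ by additivity over parallel channels \cite{Gallager65}. The same argument applies to $E_2$.

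Thus one letter gives the sum cutoff rate within a factor of two, while by Corollary~\ref{corMain} no algorithm gives it within an additive constant. In the single-user case memory in the input distribution is useless. In Lemma~\ref{lemDirect} the memory helps because both users introduce it along the same permutations.

\subsection{Noisy channels}

The result does not depend on the zeros of the transition matrix.

\begin{cor}[Positive transition probabilities]\label{corNoisy}
Corollary~\ref{corMain} remains true for channels all of whose transition probabilities are positive rational numbers.
\end{cor}

\begin{pf}
Replace the output of the channel of Theorem~\ref{thmMain}, with a small rational probability $\epsilon$, by a uniform letter of its output alphabet ${\cal Y}$. Call the new channel $W_\epsilon$. Processing of the output cannot increase a Gallager function, by Minkowski's inequality with the exponent $1/(1+\rho)<1$. So part (2) of the theorem still holds.

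Put $\epsilon'=\epsilon^{1/(1+\rho)}$. Since $W$ is deterministic, $W_\epsilon^{1/(1+\rho)}\le W+\epsilon'$. Therefore the bracket in $E_{12}$ for $W_\epsilon$, as a function of $\by$, is at most $G^{\otimes n}P$. Here $P$ is the output distribution of $W^n$, and $G(y,\tilde y)={\bf 1}\{y=\tilde y\}+\epsilon'$. All row and column sums of $G$ equal $1+|{\cal Y}|\epsilon'$, so
\[
\|G^{\otimes n}P\|_{1+\rho}\le(1+|{\cal Y}|\epsilon')^n\,\|P\|_{1+\rho}.
\]
The same holds with either input word fixed. Each bound in (\ref{eqRegion}) therefore decreases by at most $(1+1/\rho)|{\cal Y}|\epsilon'$. For the fixed $\rho$ we can make this smaller than $1$. Then part (1) holds with $R-1$ in place of $R$, and the proof of Corollary~\ref{corMain} applies with $\gamma$ increased by $2$.
\end{pf}

\section{Conclusion}\label{Conc}

We have shown that the union over block lengths in Ar{\i}kan's region (\ref{eqRegion}) cannot be replaced by any computable expression. The sum cutoff rate cannot be approximated to within any additive constant, for any fixed $\rho>0$. Apart from standard inequalities, the only outside result used in the proof of Theorem~\ref{thmMain} is Theorem~\ref{thmBCLV}.

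The link between the two problems is Theorem~\ref{thmMatch}. If a signed sum of pseudo-random terms has a small exponential moment under independent inputs of nearly full root entropy, then after conditioning almost all of its terms cancel in identical pairs. The bounds there do not depend on the block length, which is what allows a finite test to control all input distributions.

Some questions remain. Our alphabets grow with the Turing machine, so the result says nothing about a particular small channel. It does not exhibit one channel whose sum cutoff rate is an uncomputable number. Also, our gap is small relative to the rate itself, and we do not know how far the factor of two in (\ref{eqFactor}) can be reduced by an algorithm.

\section*{Appendix}

{\it Proof of Lemma~\ref{lemSigns}:}
Let $k=\lceil q^{1/8}\rceil$. Call a list of pairs $(a_j,c_j)\in{\cal U}^2$, $j\in[k]$, {\em generic} if the $a_j$ are distinct and $c_j\ne a_l$ for all $l\ne j$. For $u,v\in{\cal S}$ and two generic lists $(a_j,c_j)$ and $(a'_l,c'_l)$, put
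\[
M_{jl}\triangleq g_u(a_j,a'_l)\,g_v(c_j,c'_l)-{\bf 1}\{u=v,\ c_j=a_j,\ c'_l=a'_l\}.
\]
We search for matrices such that
\begin{equation}\label{eqFinite}
\Big|\sum_{j,l}\xi_j\,\xi'_l\,M_{jl}\Big|\le k^{7/4}
\end{equation}
for all $u,v$, all pairs of generic lists, and all signs $\xi_j,\xi'_l$. This is a finite condition.

To see that it can be met, draw all entries of all the matrices as independent uniform signs. If the indicator in $M_{jl}$ equals $1$, then $M_{jl}=0$. Otherwise, by genericity, $g_v(c_j,c'_l)$ is not one of the $k^2$ variables $g_u(a_{j'},a'_{l'})$. Condition on all the variables other than these $k^2$. The sum in (\ref{eqFinite}) is then a sum of at most $k^2$ independent uniform signs. By Hoeffding's inequality and the union bound, (\ref{eqFinite}) fails somewhere with probability at most
\[
d^2\,q^{4bk}\,4^k\cdot2\exp\big(-k^{3/2}/2\big),
\]
which is less than $1$ for $q$ large.

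Fix matrices satisfying (\ref{eqFinite}). By bilinearity, (\ref{eqFinite}) holds also for $\xi_j,\xi'_l\in[-1,1]$. Suppose first that $\pi,\pi'$ are light probability measures and $|f|,|f'|\le1$. Draw $a_1,\ldots,a_k$ from $\pi$ and $a'_1,\ldots,a'_k$ from $\pi'$, all independently. Put $c_j=c(a_j)$ and $c'_l=c'(a'_l)$. For $j\ne l$, the probability that $a_l\in\{a_j,c_j\}$ is at most $2q^{-1/2}$. So both lists are generic except with probability at most $4k^2q^{-1/2}$. Since $|M|\le1$, taking the expectation of $k^{-2}\sum_{j,l}f(a_j)f'(a'_l)M_{jl}$ gives
\begin{equation}\label{eqCut}
\Big|\sum_{a,a'}\pi(a)\pi'(a')f(a)f'(a')M(a,a')\Big|\;\le\;\lambda\triangleq k^{-1/4}+4k^2q^{-1/2}.
\end{equation}
Every light measure is dominated by a light probability measure, because $|{\cal U}|\ge q$. Absorbing the density into $f$ or $f'$ extends (\ref{eqCut}) to all light measures.

The fourth power of the norm of $M$, as an operator from $L^2(\pi')$ to $L^2(\pi)$, is at most the sum of the fourth powers of its singular values. This sum equals
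\[
\sum_{\tilde a,\tilde a'}\pi(\tilde a)\pi'(\tilde a')M(\tilde a,\tilde a')\sum_{a,a'}\pi(a)\pi'(a')\,M(a,\tilde a')\,M(\tilde a,a')\,M(a,a').
\]
The inner sum is at most $\lambda$ in absolute value, by (\ref{eqCut}). Hence the norm is at most $\lambda^{1/4}$, which is below $L^{-2}$ for $q$ large. This is (\ref{eqSigns}). \hfill$\Box$

\bigskip

{\it Proof of Lemma~\ref{lemCoin}:}
The numbers $p$ and $p^0$ are the probabilities of the same event under the joint distribution and under the product of the marginals. Also $p^0\le q^{-1/2}$. If $p^0=0$, then $p=0$ and there is nothing to prove. Otherwise, by data processing,
\[
I(V;\widetilde V)\;\ge\;p\log\frac{p}{p^0}-p+p^0\;\ge\;\frac{(p-p^0)^2}{2\max\{p,p^0\}} .
\]
If $p<q^{-1/4}$, the last expression gives $(p-p^0)^2\le2q^{-1/4}I(V;\widetilde V)$. If $p\ge q^{-1/4}$, the middle expression is at least $p(L/4-1)\ge pL/5$. In this case $(p-p^0)^2\le p^2\le(5p/L)\,I(V;\widetilde V)$. \hfill$\Box$

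\begin{thebibliography}{99}

\bibitem{JB67}
I.~M. Jacobs and E.~R. Berlekamp, ``A lower bound to the distribution of computation for sequential decoding,'' {\em IEEE Trans. Inf. Theory}, vol.~13, no.~2, pp.~167--174, 1967.

\bibitem{Arikan96}
E.~Ar{\i}kan, ``An inequality on guessing and its application to sequential decoding,'' {\em IEEE Trans. Inf. Theory}, vol.~42, no.~1, pp.~99--105, 1996.

\bibitem{Gallager65}
R.~G. Gallager, ``A simple derivation of the coding theorem and some applications,'' {\em IEEE Trans. Inf. Theory}, vol.~11, no.~1, pp.~3--18, 1965.

\bibitem{Arikan88}
E.~Ar{\i}kan, ``Sequential decoding for multiple access channels,'' {\em IEEE Trans. Inf. Theory}, vol.~34, no.~2, pp.~246--259, 1988.

\bibitem{SW73}
D.~Slepian and J.~K. Wolf, ``A coding theorem for multiple access channels with correlated sources,'' {\em Bell Syst. Tech. J.}, vol.~52, pp.~1037--1076, 1973.

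\bibitem{Gallager85}
R.~G. Gallager, ``A perspective on multiaccess channels,'' {\em IEEE Trans. Inf. Theory}, vol.~31, no.~2, pp.~124--142, 1985.

\bibitem{Ahlswede71}
R.~Ahlswede, ``Multi-way communication channels,'' in {\em Proc. 2nd Int. Symp. Inf. Theory}, Tsahkadsor, 1971, pp.~23--52.

\bibitem{Liao72}
H.~Liao, ``Multiple access channels,'' Ph.D. dissertation, Univ. of Hawaii, 1972.

\bibitem{BCLV}
L.~Bowen, M.~Chapman, A.~Lubotzky, and T.~Vidick, ``The Aldous--Lyons conjecture I: Subgroup tests,'' arXiv:2408.00110.

\bibitem{BCV}
L.~Bowen, M.~Chapman, and T.~Vidick, ``The Aldous--Lyons conjecture II: Undecidability,'' arXiv:2501.00173.

\bibitem{Dueck81}
G.~Dueck, ``The strong converse to the coding theorem for the multiple-access channel,'' {\em J. Combin. Inform. Syst. Sci.}, vol.~6, pp.~187--196, 1981.

\bibitem{Ahlswede82}
R.~Ahlswede, ``An elementary proof of the strong converse theorem for the multiple-access channel,'' {\em J. Combin. Inform. Syst. Sci.}, vol.~7, pp.~216--230, 1982.

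\bibitem{Montanari08}
A.~Montanari, ``Estimating random variables from random sparse observations,'' {\em Eur. Trans. Telecommun.}, vol.~19, pp.~385--403, 2008.

\bibitem{RT12}
P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in {\em Proc. SODA}, 2012.

\bibitem{CG88}
B.~Chor and O.~Goldreich, ``Unbiased bits from sources of weak randomness and probabilistic communication complexity,'' {\em SIAM J. Comput.}, vol.~17, pp.~230--261, 1988.

\bibitem{Feige91}
U.~Feige, ``On the success probability of the two provers in one-round proof systems,'' in {\em Proc. Structure in Complexity Theory Conf.}, 1991.

\bibitem{Leditzky20}
F.~Leditzky, M.~A. Alhejji, J.~Levin, and G.~Smith, ``Playing games with multiple access channels,'' {\em Nature Commun.}, vol.~11, art.~1497, 2020.

\bibitem{Li23}
C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' {\em IEEE Trans. Inf. Theory}, vol.~69, no.~6, 2023.

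\bibitem{Gaussian26}
``The uncomputability of Gaussian network capacity,'' arXiv:2612.51166.

\bibitem{Quantum26}
``The uncomputability of quantum capacity,'' arXiv:2612.19998.

\end{thebibliography}

\end{document}
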